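\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The entropy-Wecken classification of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a self-map of a compact aspherical surface $X$. The Nielsen numbers of the iterates of $f$ and the growth of the induced endomorphism of $\pi_1(X)$ give a lower bound $a(f)$ for the topological entropy of every map homotopic to $f$. By Thurston's theory the bound is sharp for homeomorphisms. We prove that it is sharp for all self-maps of $X$ if and only if $\chi(X)\ge 0$. If $\chi(X)<0$, then for each $k$ there is a map $f$ with $a(f)=\log 2$ such that every continuous map homotopic to $f$ has entropy at least $\log k$, and has periodic points growing at rate at least $k$. There is also a map $f$ whose square is null-homotopic, although every $C^\infty$ map homotopic to $f$ has entropy at least $\log k$. The last statement follows from an exact formula for the least entropy of a $C^\infty$ map in any homotopy class with infinite cyclic image on $\pi_1(X)$.
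\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Nielsen number $N(f)$ of a self-map of a compact manifold bounds from below the number of fixed points of every map homotopic to $f$. Wecken showed that the bound is attained in dimensions three and higher. On a surface $X$ it is attained for all maps exactly when $\chi(X)\ge0$, and otherwise the error is unbounded \cite{J1}. Brown and Kelly \cite{BK} completed the analogous classification for boundary-preserving maps.

There is a parallel problem for the topological entropy $h$, which belongs to the search for the simplest dynamics in a homotopy class (see Shub \cite{Sh}). Let $h[f]$ be the infimum of $h(g)$ over the continuous maps $g$ homotopic to $f$, and let $h_\infty[f]$ be the infimum over the $C^\infty$ maps. Write $\|\gamma\|$ for the least word length in the conjugacy class of $\gamma\in\pi_1(X)$, and set
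\[
a(f)=\log\max\Bigl\{1,\ \limsup_{m\to\infty}N(f^m)^{1/m},\ \sup_\gamma\,\limsup_{m\to\infty}\|f_\#^m(\gamma)\|^{1/m}\Bigr\}.
\]
Theorems of Ivanov \cite{Iv} and Bowen \cite{Bo} give
\[
a(f)\le h[f]\le h_\infty[f].
\]
Jiang \cite{J2} asked under what conditions the bound coming from Nielsen numbers is the best possible. For surface homeomorphisms there is a complete answer.

\begin{theorem}[Thurston, Fathi--Shub; see \cite{Th,FLP,J2}]
If $f$ is a homeomorphism of a compact orientable surface with $\chi(X)<0$, then $h[f]=a(f)$.
\end{theorem}

Call $X$ \emph{entropy-Wecken} if $h[f]=a(f)$ for every map $f\colon X\to X$, and \emph{totally non-entropy-Wecken} if $h[f]-a(f)$ is unbounded. We will decide which aspherical surfaces have these properties. Maps and homotopies are not required to preserve the boundary.

Our examples are maps with cyclic image. Suppose $\chi(X)<0$. Let $\theta\colon\pi_1(X)\to\Z$ be an epimorphism and let $c\in\pi_1(X)$ be nontrivial. A map is \emph{of type $(\theta,c)$} if, up to conjugation, it induces $\gamma\mapsto c^{\theta(\gamma)}$. The maps of a given type form one homotopy class, and every map whose image on $\pi_1(X)$ is infinite cyclic is of some such type. The class contains $c\circ t$, where $t\colon X\to S^1$ represents $\theta$ and $c$ also denotes a loop $S^1\to X$. The circle map $t\circ c$ has degree $d=\theta(c)$. Commutativity of the Nielsen number gives $N(f^m)=|d^m-1|$, and hence
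\begin{equation}\label{a}
a(f)=\log\max\{1,|d|\}.
\end{equation}

A \emph{wall} is a smooth, properly embedded, two-sided arc or simple closed curve in $X$. A \emph{system} is a finite disjoint union of walls. A co-oriented system is \emph{dual} to the element of $H^1(X;\Z)$ that counts signed intersections with it. The class dual to a wall is nonzero exactly when the wall is nonseparating. Let $i(M,c)$ be the least number of transverse intersections of a system $M$ with a loop freely homotopic to $c$, and put
\begin{align*}
I(\theta,c)&=\min\{i(M,c): M\text{ is a system dual to }\theta\},\\
K(c)&=\min\{i(C,c): C\text{ is a nonseparating wall}\}.
\end{align*}
A system dual to $\theta$ contains a nonseparating wall, so $I(\theta,c)\ge K(c)$. The number $I(\theta,c)$ is a form of the intersection norm studied in \cite{CD}.

We will prove the following two theorems, in both of which $\chi(X)<0$.

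\begin{theorem}\label{smooth}
If $f$ is of type $(\theta,c)$, then $h_\infty[f]=\log\max\{1,I(\theta,c)\}$, and the infimum is attained.
\end{theorem}

\begin{theorem}\label{cont}
There is an integer $b$, depending only on $X$, with the following property. Suppose that $k\ge1$, that $|\theta(c)|\ge2$ and that $K(c)\ge(k+2)b$. Then every continuous map $g$ of type $(\theta,c)$ has $h(g)\ge\log k$. Moreover, there is $p\le b$ such that $g^m$ has at least $k^m$ fixed points for every positive multiple $m$ of $p$.
\end{theorem}

They lead to the classification.

\begin{theorem}[Entropy-Wecken classification of surfaces]\label{class}
Let $X$ be a compact connected surface other than the sphere and the projective plane.

{\rm(a)} If $\chi(X)\ge0$, then $X$ is entropy-Wecken. Every homotopy class contains a $C^\infty$ map of entropy $a(f)$.

{\rm(b)} If $\chi(X)<0$, then $X$ is totally non-entropy-Wecken. For each $k$ there is a map $f$ with $a(f)=\log2$ and $h[f]\ge\log k$.

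{\rm(c)} If $\chi(X)<0$, then for each $k$ there is a map $f$ such that $f^2$ is null-homotopic, $a(f)=0$ and $h_\infty[f]\ge\log k$.
\end{theorem}

\begin{proof}
Part (a) is classical. On the disc, use a constant map. On the annulus or M\"obius band, use a retraction onto the core circle followed by $z\mapsto z^d$.

A map of the torus or Klein bottle is homotopic to one covered by an affine map of the plane \cite{Le}. If $\mu_1,\mu_2$ are the eigenvalues of its linear part, its entropy is $\sum_j\log\max\{1,|\mu_j|\}$. When at most one $|\mu_j|$ exceeds $1$, this is the logarithm of the growth rate on the fundamental group. When both do, the map is expanding. Each fixed point of an iterate is then an essential class by itself, so the Nielsen numbers grow at rate $|\mu_1\mu_2|$.

For (b) and (c), fix any epimorphism $\theta$. By Lemma \ref{curves} below, we can prescribe $\theta(c)$ and still make $K(c)$ as large as we wish. Taking $\theta(c)=2$, we obtain (b) from \eqref{a} and Theorem \ref{cont}. Taking $\theta(c)=0$ makes $f_\#^2$ trivial, and we obtain (c) from \eqref{a} and Theorem \ref{smooth}.
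\end{proof}

We know of no earlier example of a surface map with $h[f]>a(f)$ on an aspherical surface. The phenomenon does not follow from the failure of the Wecken property. In (b), the iterate $f^m$ is homotopic to $c\circ(z\mapsto z^{2^{m-1}})\circ t$, so it can be deformed to have only $O(2^m)$ fixed points. The extra orbits appear because all the iterates must come from one map.

Nor can any invariant of homotopy type detect the phenomenon. In $X\times[0,1]$ the loop $c$ can be embedded, and $t$ can be chosen so that $t\circ c$ is $z\mapsto z^d$. The resulting map $c\circ t$ of $X\times[0,1]$ has entropy $a(f)$.

The method comes from \cite{BK} and from Kelly's earlier paper \cite{Ke}. There a map is put in a ``reduced form'', in which the inverse image of a fixed set of arcs is a $1$-manifold, and the components are then sorted into finitely many isotopy types. A homotopy would change the entropy, so we keep the map fixed, pull back repeatedly, and choose the arcs and curves to suit the map.

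Section 1 constructs this reduced form. Theorem \ref{smooth} is proved in Section 2, by means of Yomdin's theorem. Theorem \ref{cont} is proved in Section 3, which ends with an example that is a homotopy equivalence.

\section{Reduced form}

\noindent{\bf Notation.} From now on $\chi(X)<0$, and $X$ carries a hyperbolic metric with geodesic boundary. The group $\pi=\pi_1(X)$ acts on the universal cover $\wt X$. A \emph{lift} of a connected subset of $X$ is a component of its inverse image in $\wt X$. A map $g$ of type $(\theta,c)$ has a lift $\wt g$ satisfying
\begin{equation}\label{eq}
\wt g(\gamma x)=c^{\theta(\gamma)}\,\wt g(x)\qquad(\gamma\in\pi,\ x\in\wt X),
\end{equation}
and we always use such a lift.

The lifts of the walls of a system $M$ separate $\wt X$, so they are the edges of a dual tree $T_M$. The group $\pi$ acts on $T_M$ without inversions. A loop freely homotopic to $c$ lifts to a path from some $x$ to $cx$, and therefore $i(M,c)$ is the translation length of $c$ on $T_M$. If this number is positive, the edges on the axis of $c$ in $T_M$ fall into exactly $i(M,c)$ orbits under $\langle c\rangle$.

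We begin by finding the loops needed for Theorem \ref{class}.

\begin{lemma}\label{curves}
Given an epimorphism $\theta\colon\pi\to\Z$ and integers $d$ and $K\ge1$, there is $c\in\pi$ with $\theta(c)=d$ and $K(c)\ge K$.
\end{lemma}

\begin{proof}
Choose a primitive closed geodesic $y$ that fills $X$, meaning that its complement consists of discs and collars of boundary components. Its image carries $H_1(X;\Z)$, and it has at least one self-crossing. Let $\alpha$ be a geodesic segment that runs three times around $y$. Then $H_1(X;\Z)$ is generated by finitely many subloops of $\alpha$, each beginning and ending at a transverse self-crossing. These crossings persist under small $C^1$ perturbations. So every segment close enough to $\alpha$ carries $H_1(X;\Z)$, and therefore meets every nonseparating wall.

Regard $y$ as an element of $\pi$, with attracting fixed point $y^+$ at infinity. The stabilizer of its axis is cyclic and $\ker\theta$ is not. We may therefore choose $u,v$ outside this stabilizer with $\theta(u)+\theta(v)=d$. Put $c_n=y^nuy^{-n}v$, so that $\theta(c_n)=d$.

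As $n\to\infty$, the attracting and repelling fixed points of $c_n$ tend to $y^+$ and $v^{-1}y^+$, which are distinct. The axes of the $c_n$ thus converge to a geodesic asymptotic to the axis of $y$. The $c_n$ are distinct and $\pi$ is discrete, so their translation lengths tend to infinity. It follows that, for large $n$, the closed geodesic $c=c_n$ has $K$ disjoint parameter intervals on each of which it is as close to $\alpha$ as required.

Now let $C$ be a nonseparating wall. After an isotopy, $C$ is geodesic. It is crossed at least $K$ times by $c$. A geodesic in $\wt X$ crosses each lift of $C$ at most once, so $i(C,c)\ge K$.
\end{proof}

The next lemma is the source of all the extra entropy. A smooth map $g$ is \emph{transverse} to a system $M$ if, for each local defining function $w$ of $M$, zero is a regular value of $w\circ g$ and of its restriction to $\partial X$. Then $g^{-1}(M)$ is a system.

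\begin{lemma}\label{pull}
Let $g$ be a smooth map of type $(\theta,c)$ transverse to a system $M$, and let $r=i(M,c)$. Then $g^{-1}(M)$ contains $r$ disjoint subsystems $M_1,\dots,M_r$, each of which can be co-oriented so as to be dual to $\theta$. Each lift of a wall of $M_j$ is mapped by $\wt g$ into an edge on the axis of $c$ in $T_M$, and different values of $j$ give different edges.
\end{lemma}

\begin{proof}
We may assume $r>0$. Let $L_1,\dots,L_r$ represent the $\langle c\rangle$-orbits of edges on the axis, and let $\Lambda_j=\bigcup_{n\in\Z}c^nL_j$. The sets $\Lambda_j$ are disjoint unions of lifts of walls of $M$, and no two of them meet. By \eqref{eq}, the set $\wt g^{-1}(\Lambda_j)$ is $\pi$-invariant. It therefore covers a subsystem $M_j$ of $g^{-1}(M)$, and the $M_j$ are disjoint.

Co-orient $\Lambda_j$ in the direction in which $c$ translates its axis, and pull this co-orientation back to $M_j$. A path from $x$ to $\gamma x$ is mapped to a path from $\wt g(x)$ to $c^{\theta(\gamma)}\wt g(x)$, whose signed intersection with $\Lambda_j$ is $\theta(\gamma)$. So $M_j$ is dual to $\theta$. The last assertion holds because a lift of a wall is connected.
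\end{proof}

The whole of $g^{-1}(M)$ is dual only to $d$ times the class of $M$. The subsystems $M_j$ may cancel in cohomology, but they remain disjoint sets, and each of them can be pulled back again.

Lemma \ref{pull} is all that Section 2 requires. For continuous maps we also need successive inverse images to be disjoint from one another. We obtain this from the semiconjugacy of Franks \cite{Fr}.

\begin{lemma}\label{tower}
Let $g$ be a continuous map of type $(\theta,c)$ with $|\theta(c)|\ge2$, and let $b\ge1$. There is an open set $V\subset X$ that contains a nonseparating wall and is such that the sets $V_j=g^{-j}(V)$, $0\le j\le b$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $d=\theta(c)$, and choose a continuous $w\colon\wt X\to\R$ with $w(\gamma x)=w(x)+\theta(\gamma)$. By \eqref{eq}, the function $w\circ\wt g-d\,w$ is $\pi$-invariant, and hence bounded. So $d^{-n}w\circ\wt g^{\,n}$ converges uniformly. The limit covers a map $q\colon X\to\R/\Z$ that represents $\theta$ and satisfies $q\circ g=d\,q$.

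Choose an open interval $U$ about an irrational point, so small that $d^jU\cap U=\emptyset$ for $1\le j\le b$. Let $V=q^{-1}(U)$. Then $V\cap g^{-j}(V)=\emptyset$ for these $j$, and so the $V_j$ are pairwise disjoint.

Finally, approximate $q$ closely by a smooth map, and take the inverse image of a value near the middle of $U$ that is regular both on $X$ and on $\partial X$. This is a system in $V$ dual to $\theta$, so it contains a nonseparating wall.
\end{proof}

A \emph{strip} is an embedded product $[0,1]\times C$ whose fibres $\{s\}\times C$ are nonseparating walls. Its \emph{sides} are $\{0\}\times C$ and $\{1\}\times C$. Each lift of a strip separates $\wt X$ into two parts. Two disjoint nonseparating walls are \emph{parallel} if they are the sides of a strip.

We use two standard consequences of $\chi(X)<0$. First, parallelism is an equivalence relation on any finite family of disjoint nonseparating walls, and the members of one class are fibres of a single strip. Second, the number of classes in such a family is at most a constant that depends only on $X$. We take this constant as the $b$ of Theorem \ref{cont}.

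\medskip
\noindent{\bf Definition.} Let $S$ and $S'$ be strips. We say that $g$ \emph{stretches $S$ across $S'$ $k$ times} if there are a lift $\wt S$ of $S$ and $k$ distinct lifts of $S'$, each of which separates the images under $\wt g$ of the two sides of $\wt S$. In particular, those images are disjoint from the $k$ lifts. A \emph{reduced form of multiplicity $k$} for $g$ is a family of strips $S_j$, $j\in\Z/p$, such that

(1) $\theta$ vanishes on the fundamental group of each $S_j$, and

(2) $g$ stretches $S_j$ across $S_{j+1}$ $k$ times, for each $j$.

\noindent The strips of the family need not be disjoint.

\begin{theorem}\label{reduced}
Let $g$ be a continuous map of type $(\theta,c)$, where $|\theta(c)|\ge2$ and $K(c)\ge(k+2)b$. Then $g$ has a reduced form of multiplicity $k$ with $p\le b$.
\end{theorem}

\begin{proof}
Take $V_0,\dots,V_b$ from Lemma \ref{tower}. Choose a nonseparating wall $C_0\subset V_0$ and a strip $N_0\subset V_0$ with middle fibre $C_0$. For $1\le j\le b$ we will construct parallel walls $C_j,C_j'\subset V_j$, bounding a strip $R_j$, and a strip $N_j\subset V_j-C_j'$ with middle fibre $C_j$. They will have the following property.

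\begin{itemize}
\item[$(*)$] The two sides of some lift of $R_j$ are mapped by $\wt g$ into two lifts of $N_{j-1}$, and these are separated from each other by at least $k$ other lifts of $N_{j-1}$.
\end{itemize}

Suppose that $C_{j-1}$ and $N_{j-1}$ have been constructed. Choose a smooth map $g'$, transverse to $C_{j-1}$ and uniformly close to $g$, and let $\wt g'$ be its lift close to $\wt g$. We take $g'$ so close that, whenever $\wt g'(x)$ lies in a lift of $C_{j-1}$, the point $\wt g(x)$ lies in the corresponding lift of $N_{j-1}$. In particular,
\[
(g')^{-1}(C_{j-1})\subset g^{-1}(V_{j-1})=V_j.
\]

By Lemma \ref{pull}, the system $(g')^{-1}(C_{j-1})$ contains at least $(k+2)b$ disjoint subsystems dual to $\theta$. Select a nonseparating wall from each. Some $k+2$ of the selected walls are parallel, so they are fibres of one strip. Consider their lifts inside a single lift of that strip. By Lemma \ref{pull} again, $\wt g'$ maps them into $k+2$ distinct lifts of $C_{j-1}$, all on the axis of $c$ in $T_{C_{j-1}}$.

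Let $C_j$ and $C_j'$ be the two walls whose images come first and last along this axis, and choose $N_j$ sufficiently thin. Then $(*)$ holds. The wall $C_j$ belongs to a system dual to $\theta$ and can be pushed off that system, so $\theta$ vanishes on $\pi_1(R_j)$. This completes the construction.

The $b+1$ walls $C_0,\dots,C_b$ are disjoint, so there are $m<n$ such that $C_m$ and $C_n$ are parallel. We claim that the cycle
\[
R_n,\ R_{n-1},\ \dots,\ R_{m+1},\ R_n
\]
is a reduced form, with $p=n-m$. Let $m<j\le n$ and let $R$ be the successor of $R_j$ in the cycle. Thus $R=R_{j-1}$ if $j>m+1$, and $R=R_n$ if $j=m+1$. In either case each side of $R$ is $C_{j-1}$, or is parallel to $C_{j-1}$ and disjoint from $N_{j-1}$. In the second case this is where we use $V_m\cap V_n=\emptyset$.

Consequently there is a strip $\Sigma$ containing both $N_{j-1}$ and $R$ as substrips. Each lift of $\Sigma$ contains exactly one lift of each of them. If a lift of $N_{j-1}$ separates two other lifts of $N_{j-1}$, then so does the lift of $\Sigma$ that contains it, and so does the lift of $R$ inside that lift of $\Sigma$. By $(*)$, the map $g$ stretches $R_j$ across $R$ $k$ times.
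\end{proof}

\section{Smooth maps}

We use Yomdin's theorem \cite{Yo,Gr} in the following form. If $g$ is a $C^\infty$ self-map of a compact Riemannian manifold, not necessarily invertible, and $\gamma$ is a $C^\infty$ loop, then
\begin{equation}\label{yomdin}
h(g)\ge\limsup_{m\to\infty}\frac1m\log\operatorname{length}(g^m\circ\gamma).
\end{equation}
Length is counted with multiplicity. The underlying estimate is local along orbits, so the manifold may have boundary.

\begin{proof}[Proof of Theorem \ref{smooth}]
Write $I=I(\theta,c)$. For the lower bound we may assume $I\ge1$. Let $g$ be a $C^\infty$ map of type $(\theta,c)$, and let $t\colon X\to\R/\Z$ be a smooth map representing $\theta$. By Sard's theorem, almost every $s\in\R/\Z$ is a regular value of all the maps $t\circ g^m$ and of their restrictions to $\partial X$. For such an $s$, put
\[
W_m=(t\circ g^m)^{-1}(s).
\]
Each $W_m$ is a system, $g$ is transverse to it, and $g^{-1}(W_m)=W_{m+1}$.

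We claim that $W_m$ contains $I^m$ disjoint subsystems, each dual to $\theta$ when suitably co-oriented. This is true for $m=0$. If $M$ is one of the subsystems of $W_m$, then $i(M,c)\ge I$, so Lemma \ref{pull} gives $I$ disjoint subsystems of $g^{-1}(M)$ dual to $\theta$. Disjoint sets have disjoint inverse images, and the claim follows by induction.

Let $\gamma$ be a smooth loop with $\theta(\gamma)=1$. It meets every system dual to $\theta$, so it meets $W_m$ at least $I^m$ times. Thus the circle map $t\circ g^m\circ\gamma$ takes almost every value at least $I^m$ times, and its total variation is at least $I^m$. Hence
\[
\operatorname{length}(g^m\circ\gamma)\ge I^m/\operatorname{Lip}(t),
\]
and \eqref{yomdin} gives $h(g)\ge\log I$.

For the upper bound, choose a system $M$ dual to $\theta$ and a smooth loop representing $c$ that meets $M$ transversely in $I$ points. Choose a product neighbourhood $M\times(0,1)$ so thin that the loop meets it in $I$ arcs, each crossing monotonically from one side to the other. Let $t\colon X\to\R/\Z$ be a smooth map that is $0$ outside this neighbourhood and winds monotonically once around the circle across it. Then $g=c\circ t$ is a $C^\infty$ map of type $(\theta,c)$.

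Put $F=t\circ c$. Since $g^{m+1}=c\circ F^m\circ t$, we have $h(g)\le h(F)$. The map $F$ is $0$ outside $I$ disjoint open intervals, and it maps each of these homeomorphically onto the complement of $0$. So the circle can be cut into $O(1+I+\dots+I^m)$ intervals, on each of which $F,\dots,F^m$ are all monotone and wind at most once around. For fixed $\varepsilon$, such an interval contains only $O(m)$ points of an $(m,\varepsilon)$-separated set. Therefore $h(F)\le\log\max\{1,I\}$.
\end{proof}

\section{Continuous maps}

Inequality \eqref{yomdin} fails for general continuous maps, so we extract periodic orbits directly from the reduced form. The argument is a version of the method of covering relations \cite{ZG}. It rests on the Poincar\'e--Miranda theorem \cite{Ku}: a continuous map from an $n$-dimensional box to $\R^n$ has a zero if, for each $i$, its $i$th coordinate is nonpositive on one face of the $i$th pair of opposite faces and nonnegative on the other.

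\begin{theorem}\label{horse}
Suppose that a continuous map $g$ of type $(\theta,c)$ has a reduced form $S_j$, $j\in\Z/p$, of multiplicity $k$. There is $\varepsilon>0$ such that, for every positive multiple $m$ of $p$, the map $g^m$ has $k^m$ fixed points that form an $(m,\varepsilon)$-separated set for $g$.
\end{theorem}

\begin{proof}
For each $j$, fix a lift $\wt S_j$ as in the definition of stretching. Fix also a set $G_j\subset\pi$ of $k$ elements such that the lifts $\gamma\wt S_{j+1}$, $\gamma\in G_j$, are distinct and each separates the images of the two sides of $\wt S_j$. By condition (1) and equation \eqref{eq},
\begin{equation}\label{inv}
\wt g(\beta x)=\wt g(x)\quad\text{for all $x$, whenever }\beta\wt S_j=\wt S_j.
\end{equation}
In particular, $\wt g(\wt S_j)$ is compact.

Write $\wt S_j=[0,1]\times J_j$, where $J_j$ is $[0,1]$ if $S_j$ is a rectangle and $\R$ if it is an annulus. Extend the first coordinate to a continuous function $\sigma_j\colon\wt X\to\R$ that is negative on one component of $\wt X-\wt S_j$ and greater than $1$ on the other. Extend the second coordinate to a continuous function $\tau_j\colon\wt X\to J_j$. By compactness, there is a nondegenerate compact interval $J_j'\subset J_j$ containing all the values
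\[
\tau_j\bigl(\gamma^{-1}\wt g(x)\bigr),\qquad x\in\wt S_{j-1},\ \gamma\in G_{j-1}.
\]

Let $m$ be a multiple of $p$. For $i\in\Z/m$, choose $\gamma_i\in G_i$, where the subscripts of $G$, $S$, $J'$, $\sigma$ and $\tau$ are read modulo $p$. There are $k^m$ such sequences. For one of them, consider the $2m$ equations
\[
\sigma_{i+1}\bigl(\gamma_i^{-1}\wt g(x_i)\bigr)-s_{i+1}=0,\qquad
\tau_{i+1}\bigl(\gamma_i^{-1}\wt g(x_i)\bigr)-t_{i+1}=0
\]
in the unknowns $x_i=(s_i,t_i)\in[0,1]\times J_i'$. Since $\gamma_i\wt S_{i+1}$ separates the images of the sides of $\wt S_i$, the first expression is negative on one of the faces $s_i=0$, $s_i=1$ and positive on the other. By the choice of $J'_{i+1}$, the second is nonnegative when $t_{i+1}$ is least and nonpositive when it is greatest. The Poincar\'e--Miranda theorem provides a solution.

At a solution, $\sigma_{i+1}(\gamma_i^{-1}\wt g(x_i))$ lies in $[0,1]$. So the point $\gamma_i^{-1}\wt g(x_i)$ lies in $\wt S_{i+1}$, and it has the same coordinates as $x_{i+1}$. Thus $\wt g(x_i)=\gamma_ix_{i+1}$ for all $i$. The projections of the $x_i$ to $X$ form an orbit of $g$, and the projection of $x_0$ is fixed by $g^m$.

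It remains to separate these orbits. Choose $\delta>0$ smaller than the distance between any two distinct lifts of any one of the strips $S_j$. The map $\wt g$ is uniformly continuous by \eqref{eq}. So we may choose $\varepsilon<\delta$ such that points at distance at most $\varepsilon$ have images at distance less than $\delta$.

Let $(x_i)$ and $(x_i')$ be solutions for two sequences, and suppose $\gamma_i\ne\gamma_i'$. If the projections of $x_i$ and $x_i'$ were within $\varepsilon$ of each other, then $x_i$ would be within $\varepsilon$ of $\beta x_i'$ for some $\beta\in\pi$. As $\varepsilon<\delta$, this forces $\beta\wt S_i=\wt S_i$. By \eqref{inv}, the points $\wt g(x_i)$ and $\wt g(x_i')$ would then be at distance less than $\delta$. But they lie in the distinct lifts $\gamma_i\wt S_{i+1}$ and $\gamma_i'\wt S_{i+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
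By Theorem \ref{reduced}, the map $g$ has a reduced form of multiplicity $k$ with $p\le b$. Theorem \ref{horse} gives the required fixed points of $g^m$. Since they are $(m,\varepsilon)$-separated with $\varepsilon$ independent of $m$, it also gives $h(g)\ge\log k$.
\end{proof}

The maps used so far are far from injective on the fundamental group. Our last result shows that, among smooth maps, the bound $a(f)$ can fail just as badly for a homotopy equivalence.

\begin{theorem}\label{pants}
Let $X$ be the disc with two open discs removed. For each $k\ge1$ there is a map $f\colon X\to X$ such that $f^2$ is homotopic to the identity, so that $a(f)=0$, while $h_\infty[f]\ge\log k$.
\end{theorem}

\begin{proof}
Identify $H^1(X;\Z)$ with $\Z^2$ by evaluating on two boundary curves, with the boundary orientation. A nonseparating wall is an arc joining two different boundary components. Its dual class is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$.

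By Nielsen's isomorphism $\operatorname{Out}(F_2)\cong GL_2(\Z)$, there is a homotopy equivalence $f$ acting on $H^1(X;\Z)$ by
\[
A=\begin{pmatrix}2k+1&k\\-4k-4&-2k-1\end{pmatrix}.
\]
Since $A^2$ is the identity, $f^2$ is homotopic to the identity. The matrix $A$ sends each of the classes above to a vector whose second coordinate has absolute value greater than $k$.

Let $g$ be a $C^\infty$ map homotopic to $f$. If $g$ is transverse to a nonseparating wall $C$, then the classes of the walls of $g^{-1}(C)$ add up to the image under $A$ of the class of $C$. So at least $k$ of these walls are nonseparating. Define $W_m$ as in Section 2, using a smooth map $t$ that represents $(1,0)$. By induction, $W_m$ contains at least $k^m$ nonseparating walls. These are arcs, so $W_m$ meets $\partial X$ at least $k^m$ times. As before, the restriction of $g^m$ to $\partial X$ has length at least $k^m/\operatorname{Lip}(t)$, and \eqref{yomdin} gives $h(g)\ge\log k$.
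\end{proof}

We close by noting what these arguments leave open. The hypothesis $|\theta(c)|\ge2$ enters only through Lemma \ref{tower}, and we have not been able to remove it. Thus we do not know whether Theorem \ref{class}(c) and Theorem \ref{pants} remain true with $h[f]$ in place of $h_\infty[f]$. Nor do we know whether the exact formula of Theorem \ref{smooth} also computes $h[f]$.

\end{document}
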